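\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gmod}{\mbox{-$\mathrm{gmod}$}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\tp}{\mathrm{top}}
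\newcommand{\Rnorm}{R^{\mathrm{norm}}}
\newcommand{\uqpg}{U'_q(\g)}
\newcommand{\UA}{U^-_\A(\g_0)^\vee}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\seteq}{\mathbin{:=}}

\title[Quiver Hecke algebras and the category $\CC_Q$]
{Symmetric quiver Hecke algebras and the category $\CC_Q$ without denominator formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum affine algebra, Quiver Hecke algebra, R-matrix}
\subjclass[2020]{17B37, 81R50, 16T25}

\begin{document}

\begin{abstract}
Let $Q$ be a Dynkin quiver of type $A$, $D$ or $E$. A theorem of Kang, Kashiwara and Kim says that quantum affine Schur-Weyl duality gives an exact tensor functor from graded modules over the quiver Hecke algebra of $Q$ to the Hernandez-Leclerc category $\CC_Q$, which induces the Hernandez-Leclerc homomorphism and preserves simple modules. It depends on the simplicity of certain poles of R-matrices, which has been established by computing denominators or by the geometry of quiver varieties. We give a short proof of the theorem, including the assertion on poles, for all types at once. The poles are handled by evaluating one Drinfeld polynomial on a product of three modules, and the remaining assertions by counting composition factors.
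\end{abstract}

\maketitle

\section*{Introduction}

Let $\g_0$ be a simple Lie algebra of type $A$, $D$ or $E$, and let $\g$ be the associated untwisted affine Kac-Moody algebra. The coordinate ring $\C[N]$ of a maximal unipotent group of $\g_0$, with its upper global basis, is categorified in two ways. One uses the finite-dimensional graded modules over the quiver Hecke algebra $R$ of $\g_0$ (\cite{KL09, R08, R12, VV11}). The other, due to Hernandez and Leclerc (\cite{HL15}), uses a tensor category $\CC_Q$ of $\uqpg$-modules. Here $Q$ is an orientation of the Dynkin diagram of $\g_0$, and $\CC_Q$ is generated by fundamental modules $V(\beta)$ indexed by the positive roots.

Kang, Kashiwara and Kim (\cite{KKK2}) joined the two by applying their duality construction \cite{KKK1} to the modules $V(\al_s)$ attached to the simple roots. Their theorem has two parts. First, the quiver which records the poles of the R-matrices between these modules is the opposite quiver of $Q$, so that there is an exact tensor functor $\F\colon R\gmod\to\CC_Q$. Second, $\F$ takes the dual root module $S(\beta)$ to $V(\beta)$, induces the Hernandez-Leclerc homomorphism, and preserves simple modules.

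The main difficulty is to know that the poles are simple. In \cite{KKK2}, this is deduced from the denominator formulas of \cite{DO94} in type $A$. In type $D$ it takes a calculation of all the denominators and a study of the position of the simple roots in the Auslander-Reiten quiver. Type $E$ was left there as a conjecture. It was settled by Oh and Scrimshaw with a computer calculation (\cite{OS19}), and by Fujita, whose two uniform proofs use the equivariant $K$-theory and the geometry of graded quiver varieties (\cite{Fu20, Fu22}). The second part of the theorem is proved in \cite{KKK2} with the exact sequences attached to minimal pairs of roots (\cite{McN15, BKM14}). The preservation of simple modules was later extended to strong duality data by Kashiwara, Kim, Oh and Park (\cite{KKOP}), and $\F$ is now known to give an equivalence after the grading is forgotten (see \cite{Fu20, Nao21}). The hypotheses of \cite{KKOP} are themselves conditions on the orders of poles.

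In this paper, we prove both parts for all types $A$, $D$, $E$, with no assumption on poles (Theorems \ref{thm:quiver} and \ref{thm:root}, Corollary \ref{cor:main}). We compute no R-matrix and use no minimal pairs. Let us describe the two arguments.

Suppose that $s\to t$ is an arrow of $Q$, and set $V=V(\al_s)$, $W=V(\al_t)$ and $A=V(\al_s+\al_t)$. We deform the spectral parameter of $V$ by a variable $x$. The cokernel $C$ of the R-matrix is then built from copies of $A$. If the pole has order $d$, a computation in $\C[N]$ of type $A_2$ leads to a surjection $C\otimes V\to\widetilde V\otimes A$, where $\widetilde V$ is the deformation of $V$ modulo $x^d$. The Drinfeld polynomial of the source vanishes at the root of the Drinfeld polynomial of $V$. That of the target takes there the value $x$, up to a non-zero scalar. Hence $d=1$ (Proposition \ref{prop:pole}).

For the second part, we observe that a convolution product of the modules $S(\al_s)$ has the same length as its image under $\F$. So $\F$ preserves simple modules as soon as it kills none of them. That it kills none is seen by comparing a standard module with the tensor product in the reverse order.

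Several ideas come from earlier work. The use of the Hernandez-Leclerc theorem in rank two and the induction on the height of a root are taken from \cite{KKK2}. Composing two maps through a product of three modules is the method of \cite{KKKO15}. The closest relative of Proposition \ref{prop:pole} known to us is in \cite[\S 3]{KKOP}, where taking the head of a product with a root module is shown to lower the order of a pole by one. Being a root module is again a condition on poles, and the Drinfeld polynomial is what allows us to do without it. Heads of standard modules are compared through duality functors in \cite{KKK1, KKKO16}.

Like \cite{KKK2}, we rely on the two categorification theorems, on the general construction of \cite{KKK1}, and on the basic facts about standard modules. The categorification theorems have geometric input, but we use only their statements on Grothendieck rings. No result proved in \cite{KKK2} is used. We do not reprove the type $D$ denominator formula in its appendix, since we have no need of it.

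The paper is arranged as follows. Sections 1, 2 and 3 state the known results that we need on the two kinds of algebras, on the duality functors, and on $\CC_Q$, respectively. Section 4 contains the proof of the theorem.

\section{Quiver Hecke algebras and quantum affine algebras}

Our conventions are those of \cite{KKK2}. The base field $\cor$ is the algebraic closure of $\C(q)$ in $\bigcup_{m>0}\C((q^{1/m}))$.

\subsection{Quantum groups and global basis}\label{subsec:global}

Let $\al_s$ $(s\in I_0)$ be the simple roots of $\g_0$, let $\Delta_+$ be the set of positive roots, and set $\mathsf Q^+=\sum_s\Z_{\ge0}\al_s$ and $\A=\Z[q,q^{-1}]$. We write $\UA$ for the dual integral form of $U_q^-(\g_0)$ and $\B^\up$ for its upper global basis. The quotient $\Z[N]\seteq\UA/(q-1)$ is a commutative ring.

A reduced expression $w_0=s_{i_1}\cdots s_{i_r}$ of the longest element enumerates $\Delta_+$ by $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\al_{i_k})$. The \emph{dual root vector} $F^\up(\beta_k)$ is the multiple of $T_{i_1}\cdots T_{i_{k-1}}(f_{i_k})$ which lies in $\B^\up$, where $T_i$ is the automorphism $T''_{i,1}$ of \cite{Lus93}. These vectors generate the $\A$-algebra $\UA$, and $F^\up(\al_s)=f_s$. They do not change when two neighbouring commuting reflections are exchanged in the reduced expression.

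\begin{lemma}\label{lem:ranktwo}
Let $s\ne t$ be vertices of $I_0$. The following hold in $\Z[N]$.
\begin{enumerate}[{\rm(i)}]
\item If $s$ and $t$ are not adjacent, then $f_sf_t$ belongs to the upper global basis.
\item If they are adjacent, then $f_sf_t=y+y'$, where $y=F^\up(\al_s+\al_t)$, and $y'$, $f_sy$, $f_sy'$ belong to the upper global basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the subdiagram $\{s,t\}$ is involved, and (i) is clear. In type $A_2$, the elements $f_s,f_t$ are the entries next to the diagonal of a unitriangular $3\times3$ matrix. Let $z$ be the corner entry and $z'=f_sf_t-z$. The lower global basis is $\{f_sf_t,\,f_tf_s\}$ in degree $\al_s+\al_t$ and $\{f_s^{(2)}f_t,\,f_tf_s^{(2)}\}$ in degree $2\al_s+\al_t$ (\cite[\S 3.4]{Lus90}). At $q=1$ the dual bases are $\{z,z'\}$ and $\{f_sz,f_sz'\}$. Since $y$ is a basis element, it is $z$ or $z'$.
\end{proof}

\subsection{Quiver Hecke algebras}

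For $\beta\in\mathsf Q^+$, let $R(\beta)$ be the quiver Hecke algebra of $\g_0$ over $\cor$, with parameters $Q_{st}(u,v)=\pm(u-v)$ for adjacent $s,t$ and $Q_{st}=1$ for other $s\neq t$. The finite-dimensional graded modules over all the $R(\beta)$ form a category $R\gmod$, with convolution product $\circ$ and grading shift $q$. Let $S(\al_s)$ be the one-dimensional $R(\al_s)$-module in degree zero.

\begin{theorem}[\cite{KL09, R08, R12, VV11}]\label{thm:KLR}
There is an $\A$-algebra isomorphism $\UA\simeq\K(R\gmod)$ such that $f_s\mapsto[S(\al_s)]$. It identifies $\B^\up$ with the set of classes of self-dual simple modules.
\end{theorem}

From now on, simple modules and composition factors in $R\gmod$ are taken up to grading shift. Since $\Z[N]$ is commutative, the composition factors of a convolution product do not depend on the order of its factors. In particular, if $\beta=\al_{s_1}+\cdots+\al_{s_n}$, then
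\begin{equation}\label{eq:all}
\text{every simple $R(\beta)$-module occurs in }\ T_\beta\seteq S(\al_{s_1})\circ\cdots\circ S(\al_{s_n}).
\end{equation}
Indeed, take a non-zero vector of maximal degree in some $e(\nu)S$, where $S$ is simple. It is killed by the generators $x_k$, so that $S$ is a quotient of $S(\al_{\nu_1})\circ\cdots\circ S(\al_{\nu_n})$.

For $\beta\in\Delta_+$, the \emph{dual root module} $S(\beta)$ is the simple module with class $F^\up(\beta)$. For $\bfc=(c_1,\ldots,c_r)\in\Z_{\ge0}^r$, set
\[
N(\bfc)\seteq S(\beta_1)^{\circ c_1}\circ\cdots\circ S(\beta_r)^{\circ c_r},
\qquad
N'(\bfc)\seteq S(\beta_r)^{\circ c_r}\circ\cdots\circ S(\beta_1)^{\circ c_1}.
\]

\begin{theorem}[{\cite[Theorem 3.1]{McN15}, see also \cite{Kato14}}]\label{thm:heads}
The module $N(\bfc)$ has a simple head $S(\bfc)$, and every simple module in $R\gmod$ is of this form.
\end{theorem}

The convention of \cite{McN15, BKM14} differs from ours by the automorphism of $R(\beta)$ which reverses words, and hence reverses convolution products. In ours, $S(\al_s+\al_t)$ is the socle of $S(\al_s)\circ S(\al_t)$ when $s,t$ are adjacent and $\al_s$ precedes $\al_t$.

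\subsection{Quantum affine algebras and Drinfeld polynomials}

Let $\CC_\g$ be the category of finite-dimensional integrable $\uqpg$-modules. Its Grothendieck ring is commutative (\cite{FR99}). We regard the weights of its objects as weights of $\g_0$. We say that $M$ has \emph{top weight} $\la$ if $M_\la\neq0$ and all the weights of $M$ lie in $\la-\mathsf Q^+$, and we then write $M^\tp=M_\la$.

Let $V(\varpi_i)$ be the fundamental representation with top weight $\varpi_i$. For a unit $z$ in a commutative $\cor$-algebra $\mathcal O$, we denote by $V(\varpi_i)_z$ the module $\mathcal O\otimes V(\varpi_i)$ in which the actions of $e_0$ and $f_0$ are multiplied by $z$ and $z^{-1}$. The simple modules $V(\varpi_i)_a$ $(a\in\cor^\times)$ are called \emph{fundamental modules}.

In terms of the Drinfeld generators $x^\pm_{i,m}$, $h_{i,m}$, set
\[
P_i(u)=\sum_{m\ge0}P_{i,m}u^m\seteq\exp\Bigl(-\sum_{m>0}\frac{h_{i,m}}{[m]}u^m\Bigr)\qquad(i\in I_0).
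\]
If $M$ is simple, the $P_i(u)$ act on the line $M^\tp$ by the Drinfeld polynomials $\pi_{M,i}(u)$, which determine $M$ (\cite{CP95}). We need three standard properties of these series. Here $M$ and $M'$ are any modules in $\CC_\g$ which have a top weight.

\begin{enumerate}
\item[(D1)] The series $P_i(u)$ acts on $M^\tp$ as a polynomial in $u$.
\item[(D2)] It acts on $(M\otimes M')^\tp=M^\tp\otimes M'^{\,\tp}$ as $P_i(u)\otimes P_i(u)$.
\item[(D3)] It acts on $(V(\varpi_j)_z)^\tp$ by $1-\delta_{ij}\kappa_j\, zu$, where $\kappa_j\in\cor^\times$ depends only on $j$.
\end{enumerate}

Note that $M$ and $M'$ need not be simple. On a weight vector killed by all the $x^+_{i,n}$, the element $P_{i,m}$ acts as a scalar multiple of $(x^+_{i,0})^{m}(x^-_{i,1})^{m}$ (\cite[Proposition 3.5]{CP91}), and this is zero for large $m$. This gives (D1). Next, $\Delta(h_{i,m})-h_{i,m}\otimes1-1\otimes h_{i,m}$ is a sum of terms in which one factor has weight in $\mathsf Q^+\setminus\{0\}$ (\cite[Proposition 7.1]{Dam98}). This gives (D2). The coproducts of \cite{Dam98} and \cite{KKK2} are conjugate by an operator which is scalar on tensor products of weight spaces, so the choice does not matter. Finally, (D3) holds for $z=1$ because $V(\varpi_j)$ is fundamental, and in general because $P_{i,m}$ has degree $m\delta$.

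\subsection{R-matrices and standard modules}

The \emph{normalized R-matrix} is the unique $\cor(z_1,z_2)$-linear homomorphism
\[
\Rnorm_{i,j}(z_2/z_1)\colon V(\varpi_i)_{z_1}\otimes V(\varpi_j)_{z_2}\longrightarrow V(\varpi_j)_{z_2}\otimes V(\varpi_i)_{z_1}
\]
which exchanges the two top weight vectors. Its entries are rational functions of $z_2/z_1$, and its inverse is $\Rnorm_{j,i}(z_1/z_2)$ (\cite{AK97, Kas02}).

Let $V_k=V(\varpi_{j_k})_{(-q)^{n_k}}$ for integers $n_1\ge\cdots\ge n_m$, and set
\[
M=V_1\otimes\cdots\otimes V_m,\qquad M'=V_m\otimes\cdots\otimes V_1.
\]
Both have top weight $\la=\sum_k\varpi_{j_k}$, with multiplicity one. Let $L$ be the composition factor of $M$ in which $\la$ occurs. By (D2), its Drinfeld polynomials are the products of those of the $V_k$.

\begin{theorem}[{\cite[Theorem 9.2, Proposition 9.3]{Kas02}}]\label{thm:cyclic}
\hfill
\begin{enumerate}[{\rm(i)}]
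\item $\Rnorm_{i,j}(z)$ has no pole at $z=(-q)^n$ for $n\le0$.
\item $M$ is generated by $M_\la$, and every non-zero submodule of $M'$ contains $M'_\la$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:both}
If $X$ is isomorphic to a subquotient of $M$ and to a subquotient of $M'$, and $X_\la\ne0$, then $X\simeq L$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:cyclic} (ii), a subquotient of $M$ with the weight $\la$ is a quotient of $M$, and a subquotient of $M'$ with the weight $\la$ is a submodule of $M'$. So $X_\la$ generates $X$ and lies in every non-zero submodule of $X$. Hence $X$ is simple.
\end{proof}

\section{Generalized quantum affine Schur-Weyl duality functors}

\subsection{The functor attached to a family of fundamental modules}

Let $V_s=V(\varpi_{j_s})_{a_s}$ $(s\in J)$ be a finite family of fundamental modules. Let $d_{st}\ge0$ be the order of the pole of $\Rnorm_{j_s,j_t}(z)$ at $z=a_t/a_s$, and let $\Gamma^J$ be the quiver on $J$ with $d_{st}$ arrows from $s$ to $t$. It defines a quiver Hecke algebra $R^J$ with parameters $Q_{st}(u,v)=(u-v)^{d_{st}}(v-u)^{d_{ts}}$ $(s\ne t)$.

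\begin{theorem}[{\cite[\S 3]{KKK1}}]\label{thm:duality}
There is a tensor functor $\F\colon R^J\gmod\to\CC_\g$ such that $\F(S(\al_s))\simeq V_s$ and $\F(qM)\simeq\F(M)$. It is exact if the underlying graph of $\Gamma^J$ is a Dynkin diagram of type $A$, $D$ or $E$.
\end{theorem}

\section{The category $\CC_Q$}

\subsection{Auslander-Reiten quiver $\Gamma_Q$}

Fix an orientation $Q$ of the Dynkin diagram of $\g_0$, and integers $\xi_i$ $(i\in I_0)$ with $\xi_j=\xi_i-1$ for each arrow $i\to j$. Let $\tau$ be the Coxeter element adapted to $Q$, and let $\gamma_i$ be the dimension vector of the injective hull of the simple representation at $i$. Each $\beta\in\Delta_+$ is uniquely of the form $\tau^m(\gamma_i)$ with $m\geq 0$ and $\gamma_i,\tau(\gamma_i),\ldots,\tau^m(\gamma_i)\in\Delta_+$. We set
\[
i(\beta)=i,\qquad p(\beta)=\xi_i-2m.
\]
In the notation of \cite{KKK2}, this pair is $\phi^{-1}(\beta,0)$.

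The vertices of the Auslander-Reiten quiver $\Gamma_Q$ are the indecomposable representations $M_Q(\beta)$, and each arrow increases $p$ by one (\cite[\S 2]{HL15}). A non-zero map between non-isomorphic indecomposables gives a path in $\Gamma_Q$ (\cite[Corollary IV.5.6]{ASS}). An arrow $s\to t$ of $Q$ gives non-zero maps $M_Q(\al_t)\to M_Q(\al_s+\al_t)\to M_Q(\al_s)$. Hence
\begin{equation}\label{eq:order}
p(\al_s)>p(\al_t)\quad\text{for each arrow $s\to t$ of $Q$.}
\end{equation}

The reduced expressions of $w_0$ adapted to $Q$ form one commutation class. They give exactly the enumerations of $\Delta_+$ in which the target of each arrow of $\Gamma_Q$ precedes its source (\cite{Bed99}). Thus they all have the same dual root vectors, and we may fix one for which
\begin{equation}\label{eq:reading}
p(\beta_1)\ge p(\beta_2)\ge\cdots\ge p(\beta_r).
\end{equation}

\subsection{Hernandez-Leclerc homomorphism $\tPhi$}

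Let $h$ be the Coxeter number of $\g_0$. For $\beta\in\Delta_+$ and $\bfc\in\Z^r_{\ge0}$, set
\begin{gather*}
V(\beta)\seteq V(\varpi_{i(\beta)})_{(-q)^{p(\beta)+h}},\\
M(\bfc)\seteq V(\beta_1)^{\otimes c_1}\otimes\cdots\otimes V(\beta_r)^{\otimes c_r},\qquad
M'(\bfc)\seteq V(\beta_r)^{\otimes c_r}\otimes\cdots\otimes V(\beta_1)^{\otimes c_1}.
\end{gather*}
By \eqref{eq:reading}, Theorem \ref{thm:cyclic} and Lemma \ref{lem:both} apply to $M(\bfc)$ and $M'(\bfc)$. Let $L(\bfc)$ be the corresponding simple module. The $L(\bfc)$ have distinct Drinfeld polynomials, so they are pairwise non-isomorphic. The category $\CC_Q$ consists of the modules in $\CC_\g$ whose composition factors are among the $L(\bfc)$. It is stable under tensor products (\cite[Lemma 5.8]{HL15}).

\begin{theorem}[{\cite[Theorem 6.1]{HL15}}]\label{thm:HL}
There is a ring homomorphism $\tPhi\colon\UA\to\K(\CC_Q)$ with $\tPhi(q)=1$ and $\tPhi(F^\up(\beta))=[V(\beta)]$ for $\beta\in\Delta_+$. It maps $\B^\up$ bijectively onto the set of classes of simple modules.
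\end{theorem}

This is the specialization at $t=1$ of the theorem of \cite{HL15}, transported to the negative half by $f_i\mapsto e_i$, $q\mapsto q^{-1}$. By Theorem \ref{thm:KLR}, we may regard $\tPhi$ as a map on $\K(R\gmod)$. It sends simple classes to simple classes, and therefore preserves lengths.

\section{The functor $\F$}

\subsection{A criterion for a simple pole}

\begin{prop}\label{prop:pole}
Let $V=V(\varpi_i)_a$ and $W=V(\varpi_j)_b$, where $a=(-q)^m$, $b=(-q)^n$ and $m\ge n$. Let $d$ be the order of the pole of $\Rnorm_{j,i}(z)$ at $z=a/b$.
\begin{enumerate}[{\rm(i)}]
\item If $V\otimes W$ is simple, then $d=0$.
\item Assume that $[V\otimes W]=[A]+[B]$, where $A$ is a fundamental module not isomorphic to $V$ and $B$ is simple. If $V\otimes A$ and $V\otimes B$ are simple, then $d=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $\widehat V=V(\varpi_i)_{a(1+x)}$, a free module over $\cor[[x]]$ with $\widehat V/x\widehat V=V$. We use a bar for reduction modulo $x$. By Theorem \ref{thm:cyclic} (i) and the definition of $d$, the normalized R-matrix $\rr$ and $\rr'\seteq x^d\rr^{-1}$ are $\cor[[x]]$-linear homomorphisms
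\[
\widehat V\otimes W\xrightarrow{\ \rr\ }W\otimes\widehat V\xrightarrow{\ \rr'\ }\widehat V\otimes W,
\]
and both $\overline\rr$ and $\overline{\rr'}$ are non-zero. Set $C=\Coker\rr$. Then $x^dC=0$ and $C/xC=\Coker\overline\rr$.

(i) In this case $\overline\rr$ is bijective. So $\rr$ is invertible over $\cor[[x]]$, and $d=0$.

(ii) By Lemma \ref{lem:both}, the image of $\overline\rr$ is simple with top weight $\varpi_i+\varpi_j$. It is not fundamental, so it is $B$. We obtain an exact sequence
\[
0\longrightarrow B\longrightarrow W\otimes V\xrightarrow{\ \rho\ }A\longrightarrow0
\]
and an isomorphism $C/xC\simeq A$. In particular $d\ge1$. Each $x^kC/x^{k+1}C$ is a quotient of $A$, so $C$ belongs to $\CC_\g$ and has the same top weight as $A$.

Set $\widetilde V=\widehat V/x^d\widehat V$. Since $\rr'\rr=x^d$, the map $\rr'$ induces $g\colon C\to\widetilde V\otimes W$. We have $\overline g\rho=\overline{\rr'}\neq0$, so $\overline g\colon A\to V\otimes W$ is injective. Consider the composition
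\[
G\colon C\otimes V\xrightarrow{\ g\otimes\id\ }\widetilde V\otimes W\otimes V\xrightarrow{\ \id\otimes\rho\ }\widetilde V\otimes A.
\]
If $\overline G$ were zero, then $A\otimes V$ would embed in the simple module $V\otimes B$. This is impossible, as their top weights differ. Since $V\otimes A$ is simple, $\overline G$ is surjective, and so is $G$ by Nakayama's lemma. The source and the target of $G$ have the same top weight, and hence $G$ restricts to a surjection
\begin{equation}\label{eq:top}
C^\tp\otimes V^\tp\longrightarrow\widetilde V^\tp\otimes A^\tp\simeq\cor[x]/(x^d)
\end{equation}
which commutes with $P_i(u)$.

Write $\pi_{V,i}(u)=1-u/\zeta$. By (D1), we may evaluate $P_i(u)$ at $u=\zeta$ on all the spaces in \eqref{eq:top}. As $P_i(\zeta)$ is zero on $V^\tp$, it is zero on the source by (D2). By (D2) and (D3), it acts on the target as multiplication by
\[
\bigl(1-(1+x)\bigr)\,\pi_{A,i}(\zeta)=-x\,\pi_{A,i}(\zeta).
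\]
Here $\pi_{A,i}(\zeta)\ne0$ by (D3), because $A$ is a fundamental module different from $V$. It follows that $x=0$ in $\cor[x]/(x^d)$; i.e., $d=1$.
\end{proof}

\subsection{The quiver $\Gamma^J$}

We now take $J=I_0$ and $V_s=V(\al_s)$ in Section 2. This is the family considered in \cite[Theorem 4.3.1]{KKK2}.

\begin{theorem}\label{thm:quiver}
Let $Q$ be any Dynkin quiver of type $A$, $D$ or $E$. Then $d_{ts}=1$ if $s\to t$ is an arrow of $Q$, and $d_{ts}=0$ otherwise. Thus $\Gamma^J$ is the opposite quiver of $Q$, and $\F$ is an exact tensor functor $R\gmod\to\CC_Q$.
\end{theorem}

\begin{proof}
Let $s,t\in I_0$ with $p(\al_s)\ge p(\al_t)$. Theorem \ref{thm:cyclic} (i) gives $d_{st}=0$, which also covers the case $s=t$. Assume that $s\ne t$, and set $V=V(\al_s)$ and $W=V(\al_t)$. We apply $\tPhi$ to Lemma \ref{lem:ranktwo}.

If $s$ and $t$ are not adjacent, then $V\otimes W$ is simple, and $d_{ts}=0$ by Proposition \ref{prop:pole} (i). If they are adjacent, then the arrow of $Q$ is $s\to t$ by \eqref{eq:order}. The hypotheses of Proposition \ref{prop:pole} (ii) hold with $A=V(\al_s+\al_t)$ and $[B]=\tPhi(y')$. Hence $d_{ts}=1$.

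Therefore $R^J$ is a quiver Hecke algebra $R$ of $\g_0$, and $\F$ is exact by Theorem \ref{thm:duality}. The modules $\F(T_\beta)$ are tensor products of the $V(\al_s)$, so $\F$ takes values in $\CC_Q$ by \eqref{eq:all}.
\end{proof}

In particular, all the poles in question have order at most one, which is \cite[Conjecture 4.3.2]{KKK2}.

\subsection{Homomorphism induced by the functor $\F$}

\begin{theorem}\label{thm:root}
For every $\beta\in\Delta_+$, we have $\F(S(\beta))\simeq V(\beta)$.
\end{theorem}

\begin{proof}
We argue by induction on the height of $\beta$. For a simple root, this is part of Theorem \ref{thm:duality}. Let $\beta$ be a root which is not simple, and set
\[
\mathcal P=\Bigl\{\bfc\in\Z_{\ge0}^r\ ;\ \sum\nolimits_kc_k\beta_k=\beta,\ \sum\nolimits_kc_k\ge2\Bigr\}.
\]
By Theorem \ref{thm:heads}, the simple $R(\beta)$-modules are $S(\beta)$ and the $S(\bfc)$ with $\bfc\in\mathcal P$. For $\bfc\in\mathcal P$, the induction hypothesis gives $\F(N(\bfc))\simeq M(\bfc)$ and $\F(N'(\bfc))\simeq M'(\bfc)$. Let $\la_\bfc$ be the top weight of these modules. Since $N(\bfc)$ and $N'(\bfc)$ have the same composition factors and $\F$ is exact, Lemma \ref{lem:both} shows that
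\begin{equation}\label{eq:factor}
\text{if $S$ is a composition factor of $N(\bfc)$ and $\F(S)_{\la_\bfc}\ne0$, then $\F(S)\simeq L(\bfc)$.}
\end{equation}
Moreover, since $\F(S(\al_s))\simeq V(\al_s)$ for all $s$, we have
\begin{equation}\label{eq:T}
[\F(T_\beta)]=\tPhi([T_\beta]).
\end{equation}

\smallskip\noindent
(a) \emph{For $\bfc\in\mathcal P$, the module $\F(S(\bfc))$ is zero or isomorphic to $L(\bfc)$.}
It is a quotient of $M(\bfc)$. If it is non-zero, it has the weight $\la_\bfc$ by Theorem \ref{thm:cyclic} (ii), and \eqref{eq:factor} applies.

\smallskip\noindent
(b) \emph{$V(\beta)$ is a composition factor of $\F(S(\beta))$.}
By \eqref{eq:all} and \eqref{eq:T}, the module $V(\beta)$ occurs in $\F(T_\beta)$. So it occurs in $\F(S)$ for some simple $R(\beta)$-module $S$. By (a), $S$ is none of the $S(\bfc)$ with $\bfc\in\mathcal P$.

\smallskip\noindent
(c) \emph{For $\bfc\in\mathcal P$, we have $\F(S(\bfc))\neq0$.}
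Since $\F(N(\bfc))$ has the weight $\la_\bfc$, so does $\F(S)$ for some composition factor $S$ of $N(\bfc)$. Then $\F(S)\simeq L(\bfc)$ by \eqref{eq:factor}. By (b), $S$ is not $S(\beta)$, and by (a) it must be $S(\bfc)$.

\smallskip
Thus $\F$ kills no simple $R(\beta)$-module. On the other hand, $T_\beta$ and $\F(T_\beta)$ have the same length by \eqref{eq:T}. Hence $\F$ sends every composition factor of $T_\beta$ to a simple module. In particular $\F(S(\beta))$ is simple by \eqref{eq:all}, and it is $V(\beta)$ by (b).
\end{proof}

\begin{corollary}\label{cor:main}
The ring homomorphism $\UA\simeq\K(R\gmod)\to\K(\CC_Q)$ induced by $\F$ is $\tPhi$. The functor $\F$ sends simple modules to simple modules, and gives a bijection between the simple modules in $R\gmod$, up to grading shift, and those in $\CC_Q$.
\end{corollary}

\begin{proof}
Both homomorphisms send $q$ to $1$, and by Theorem \ref{thm:root} they agree on the generators $F^\up(\beta)$. The remaining assertions now follow from Theorems \ref{thm:KLR} and \ref{thm:HL}.
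\end{proof}

\end{document}
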